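\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\spn}{span}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\scrG}{\mathscr{G}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\scrO}{\mathscr{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}

\title[The horizontal Ambrose--Singer theorem]{A short proof of the Ambrose--Singer theorem for horizontal holonomy}
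\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Ambrose--Singer and Ozeki theorems for horizontal holonomy groups, due to Chitour, Grong, Jean and Kokkonen. One bracket identity yields both the adapted connection and the reason why it has the right holonomy. The rest follows from the Frobenius theorem and Cartan's formula; the orbit theorem and the classical holonomy theorems are not assumed. We also correct the closed formula for the adapted curvature, which can fail in step three when the structure group is not abelian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Given a connection on a principal bundle over $M$ and a subbundle $D$ of $TM$, parallel transport along the loops tangent to $D$ defines the horizontal holonomy group. This group decides, for instance, whether a foliation can be made totally geodesic with a prescribed bracket-generating orthogonal complement \cite{CGJK19}. It is also used in the study of sub-Riemannian model spaces \cite{Gro16}, K-contact manifolds \cite{Gal25} and canonical connections \cite{GrSl25}. One therefore wants to compute it from curvature, as Ambrose and Singer \cite{AmSi53} and Ozeki \cite{Oze56} did for ordinary holonomy.

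For contact structures this was done by Falbel, Gorodski and Rumin \cite{FGR97}. Chitour, Grong, Jean and Kokkonen \cite{CGJK19} then treated all equiregular bracket-generating subbundles by means of a tensor $\chi$ called a selector. They solve a differential system to find a connection which agrees with the given one along $D$ and whose curvature vanishes on the image of $\chi$. They next show with the orbit theorem that its full holonomy is the horizontal holonomy, and finally apply the classical theorems to it.

In the proof given here there is no system to solve. We repeatedly replace a connection $\omega$, of curvature $\Omega$, by $\omega+\iota_\chi\Omega$. This operation rewrites horizontal lifts as brackets of lifts of vector fields lying one step lower in the flag of $D$, see \eqref{key}. After finitely many steps only lifts of sections of $D$ remain. This one fact shows that the adapted connection exists, that it is unique, and that it is tangent to the orbits of horizontal transport. The symmetry of the principal bundle makes these orbits the leaves of an ordinary foliation, and Cartan's formula computes their tangent spaces.

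One point of the original statement has to be amended. In \cite{CGJK19} the curvature of the adapted connection is written as $(\id+L^\omega\iota_\chi)^{r-1}\Omega$, where $r$ is the step of $D$ and $L^\omega$ is a nonlinear operator. This expression is correct if $r\le 2$ or if the structure group is abelian. In general it is not, and the theorem becomes false if it is taken literally. We prove the theorem for every step and every structure group with the actual curvature of the adapted connection, which is given by \eqref{closed}.

The paper is laid out as follows. Section~\ref{sec:def} recalls the definitions and Section~\ref{sec:sel} contains the bracket identity. The two theorems are proved in Sections~\ref{sec:AS} and~\ref{sec:Oz}. In Section~\ref{sec:comp} we compare statements and methods with earlier work, and Section~\ref{sec:ex} gives the example that forces the amendment.

\subsection{Notation and conventions}
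Manifolds and Lie groups are smooth and second countable, and $M$ is connected. We write $\Gamma(D)$ for the smooth sections of $D$ and $\Gamma_c(D)$ for those with compact support. The flow of a vector field $V$ is $e^{tV}$ and its Lie derivative is $\mathcal L_V$. Statement numbers in \cite{CGJK19}, and our comments on that paper, refer to its arXiv text.

We use the Frobenius theorem in the following form \cite[Theorems 1.60, 1.62, 1.64]{War83}. An involutive subbundle of the tangent bundle of a manifold $P$ is the tangent bundle of a foliation. Its leaves are connected, second countable, immersed submanifolds, and a smooth map into $P$ with image in a leaf is smooth as a map into that leaf.

\section{Horizontal holonomy}
\subsection{Connections and horizontal holonomy groups}\label{sec:def}
Let $\pi\colon P\to M$ be a principal $G$-bundle and $\fg$ the Lie algebra of $G$. A function $f\colon P\to\fg$, possibly constant, defines a vertical vector field $\sigma(f)|_p=\frac{d}{dt}\big|_{0}\,p\cdot\exp(tf(p))$. Let $\omega$ be a connection form, with horizontal lift $h$ and curvature $\Omega=d\omega+\frac12[\omega,\omega]$. For $X,Y\in\Gamma(TM)$ we abbreviate the equivariant function $\Omega(hX,hY)$ to $\Omega(X,Y)$. Any other lifts of $X$ and $Y$ give the same function. Since $\Omega(X,Y)=-\omega([hX,hY])$, we have
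\begin{equation}\label{curv}
[hX,hY]=h[X,Y]-\sigma(\Omega(X,Y)).
\end{equation}

Let $D$ be a subbundle of $TM$. Denote by $\scrO_p$ the set of points reached from $p\in P$ by $\omega$-horizontal lifts of absolutely continuous curves tangent to $D$ almost everywhere.

\begin{definition}
The horizontal holonomy group at $p$ is
\[\Hol^{\omega,D}(p)=\{a\in G \,:\, p\cdot a\in\scrO_p\}.\]
For $D=TM$ it is the usual holonomy group $\Hol^\omega(p)$.
\end{definition}

Let $[\omega]_D$ be the set of connection forms that agree with $\omega$ on $\pi_*^{-1}D$, and let
\[\scrL\subseteq\Gamma(TP)\quad\text{be the real Lie algebra generated by } \{hX \,:\, X\in\Gamma(D)\}.\]
The objects $\scrO_p$, $\Hol^{\omega,D}(p)$ and $\scrL$ depend only on $[\omega]_D$.

\subsection{Selectors and the adapted connection}\label{sec:sel}
From now on $D$ is bracket-generating and equiregular of step $r$. That is, the brackets of at most $k$ sections of $D$ span a subbundle $D^k$, and
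\[0=D^0\subsetneq D=D^1\subsetneq\dots\subsetneq D^r=TM.\]

\begin{definition}[\cite{CGJK19}]
A selector of $D$ is a bundle map $\chi\colon TM\to\bigwedge^2TM$ such that
\begin{enumerate}[\rm (I)]
\item $\chi(D^{k+1})\subseteq\bigwedge^2D^k$ for $0\le k<r$;
\item $\alpha(v)=-d\alpha(\chi(v))$ whenever $1\le k<r$, $v\in D^{k+1}$ and $\alpha$ is a one-form vanishing on $D^k$.
\end{enumerate}
\end{definition}

To obtain a selector, put $\chi=0$ on $D$, and on a complement of $D^k$ in $D^{k+1}$ take a right inverse of the bracket map $D\otimes D^k\to D^{k+1}/D^k$ followed by the wedge product.

Fix any selector $\chi$. The one-form $\iota_\chi\Omega\colon u\mapsto\Omega(\chi(\pi_*u))$ on $P$ is equivariant, and it vanishes on $\pi_*^{-1}D$ by (I). Hence
\[S\omega:=\omega+\iota_\chi\Omega\]
is a connection form in $[\omega]_D$. This defines a map $S$ from connections to connections, which we iterate.

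\begin{definition}
Put $\omega_k=S^{k-1}\omega$, with lift $h_k$ and curvature $\Omega_k$. The adapted connection is $\omega_\chi=\omega_r$. We write $h_\chi$ for its lift and $\Omega_\chi$ for its curvature.
\end{definition}

The next lemma contains everything we need to know about selectors.

\begin{lemma}\label{lem:key}
Let $1\le k\le r$ and $Z\in\Gamma(D^k)$. Then $h_kZ$ belongs to $\scrL$ and depends on $\omega$ only through $[\omega]_D$.
\end{lemma}

\begin{proof}
This is clear for $k=1$. Let $Z\in\Gamma(D^{k+1})$ with $1\le k<r$. By (I) we can write $\chi(Z)$ as a finite sum $\sum_iX_i\wedge Y_i$ with $X_i,Y_i\in\Gamma(D^k)$. If $\alpha$ vanishes on $D^k$, then (II) reads $\alpha(Z)=\sum_i\alpha([X_i,Y_i])$. Thus $W=Z-\sum_i[X_i,Y_i]$ is a section of $D^k$. The definition of $S$ and \eqref{curv} now give
\begin{equation}\label{key}
h_{k+1}Z=h_kZ-\sum_i\sigma(\Omega_k(X_i,Y_i))=h_kW+\sum_i[h_kX_i,h_kY_i].
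\end{equation}
As $W,X_i,Y_i$ are sections of $D^k$ chosen independently of $\omega$, the claim follows by induction.
\end{proof}

\subsection{Computation of the holonomy algebra}\label{sec:AS}
We first identify horizontal holonomy with ordinary holonomy.

\begin{proposition}\label{prop:hol}
Let $D$ be bracket-generating and equiregular, $\chi$ a selector of $D$ and $\omega$ a connection form on $P$.
\begin{enumerate}[\rm (a)]
\item The connection $\omega_\chi$ is the unique element of $[\omega]_D$ whose curvature is annihilated by $\iota_\chi$.
\item For every $p\in P$ we have $\Hol^{\omega,D}(p)=\Hol^{\omega_\chi}(p)$, and this group is a Lie subgroup of $G$.
\end{enumerate}
In particular, $\Hol^{\omega,D}(p)=\Hol^\omega(p)$ whenever $\iota_\chi\Omega=0$.
\end{proposition}

For (b) we need to describe the sets $\scrO_p$. For $X\in\Gamma_c(D)$ the field $hX$ is complete and $G$-invariant. The flows of these fields generate a group $\scrG$ of diffeomorphisms of $P$ commuting with $G$. Following Sussmann \cite{Sus73}, put
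\[\scrF=\{\phi_*hX \,:\, \phi\in\scrG,\ X\in\Gamma_c(D)\},\qquad \calE_p=\spn\{V|_p \,:\, V\in\scrF\}.\]
Both $\scrG$ and $G$ preserve $\calE$. The flow of $\phi_*hX$ is $\phi\circ e^{t\,hX}\circ\phi^{-1}$, so it lies in $\scrG$.

\begin{lemma}\label{lem:leaf}
The spaces $\calE_p$ form an involutive subbundle of $TP$ with $\scrL\subseteq\Gamma(\calE)$ and $\pi_*\calE_p=T_{\pi(p)}M$. Its leaf through $p$ is $\scrG p=\scrO_p$, and an absolutely continuous curve tangent to $\calE$ almost everywhere stays in one leaf.
\end{lemma}

\begin{proof}
If $V\in\scrF$ and a vector field $U$ takes values in $\calE$, then so does $[V,U]=\frac{d}{dt}\big|_0(e^{-tV})_*U$. Hence iterated brackets of the fields $hX$, $X\in\Gamma_c(D)$, take values in $\calE$. Cutting off near a given point, we get the same for all of $\scrL$. Since $D$ is bracket-generating, $\pi_*\calE_p=T_{\pi(p)}M$.

Given $p$, choose $V_1,\dots,V_m\in\scrF$ forming a basis of $\calE_p$ and set
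\[\Phi_p(t_1,\dots,t_m)=e^{t_1V_1}\circ\dots\circ e^{t_mV_m}(p)\in\scrG p.\]
Then $\pi\circ\Phi_p$ is a submersion at $0$. So the orbits of $\scrG$ in $M=P/G$ are open, and by connectedness there is only one. Thus $\scrG\times G$ acts transitively on $P$, and $\calE$ has constant rank. Near $p$ the fields $V_i$ are therefore a frame of $\calE$, and $\calE$ is involutive by the first paragraph.

Let $N$ be the leaf through $p$. Along an absolutely continuous curve tangent to $\calE$, the transverse coordinates of a foliation chart are locally constant. Such a curve therefore stays in one leaf, and so $\scrG p\subseteq\scrO_p\subseteq N$. For each $q\in N$ the map $\Phi_q\colon\mathbb R^m\to N$ is a local diffeomorphism at $0$. Hence the orbits of $\scrG$ in $N$ are open, and $\scrG p=N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hol}]
(a) The connections in question are the fixed points of $S$ in $[\omega]_D$. By Lemma~\ref{lem:key} with $k=r$, the map $S^{r-1}$ is constant on $[\omega]_D$, with value $\omega_\chi$. Hence $S\omega_\chi=S^{r-1}(S\omega)=\omega_\chi$, and any fixed point $\omega'$ equals $S^{r-1}\omega'=\omega_\chi$.

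(b) By Lemma~\ref{lem:key} every lift $h_\chi Z$ lies in $\scrL$, so $\ker\omega_\chi\subseteq\calE$. By Lemma~\ref{lem:leaf}, $\omega_\chi$-horizontal curves starting at $p$ stay in $\scrO_p$. Therefore
\[\Hol^{\omega_\chi}(p)\subseteq\Hol^{\omega,D}(p)=\Hol^{\omega_\chi,D}(p)\subseteq\Hol^{\omega_\chi}(p).\]
Call this group $H$. The set $p\cdot H$ is a fiber of the submersion $\pi\colon\scrO_p\to M$, hence an embedded submanifold of the leaf $\scrO_p$, with tangent space $\calE_p\cap\ker\pi_*$ at $p$. This makes $H$ an immersed submanifold of $G$. The map $(a,b)\mapsto p\cdot ab^{-1}$ is smooth from $H\times H$ into $P$, hence into the leaf, hence into $p\cdot H$. So $H$ is a Lie subgroup, with Lie algebra
\begin{equation}\label{alg}
\fh=\{A\in\fg \,:\, \sigma(A)|_p\in\calE_p\}=\omega_\chi(\calE_p).
\end{equation}
The last equality holds because $\ker\omega_\chi\subseteq\calE$.
\end{proof}

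\begin{theorem}[Horizontal Ambrose--Singer theorem]\label{th:AS}
Let $\omega$ be a connection form on a principal $G$-bundle $\pi\colon P\to M$. Let $D\subseteq TM$ be bracket-generating and equiregular, and let $\chi$ be a selector of $D$. Then, for every $p\in P$, the Lie algebra $\fh$ of $\Hol^{\omega,D}(p)$ equals
\[\fk:=\spn\{\Omega_\chi(h_qv,h_qw) \,:\, q\in\scrO_p,\ v,w\in T_{\pi(q)}M\}.\]
\end{theorem}

\begin{proof}
Let $A=\Omega_\chi(h_qv,h_qw)$ with $q\in\scrO_p$. As $\calE$ is involutive and contains $\ker\omega_\chi$, formula \eqref{curv} for $\omega_\chi$ gives $\sigma(A)|_q\in\calE_q$. Some element of $\scrG$ takes $q$ to $p$, and it preserves both $\sigma(A)$ and $\calE$. Hence $A\in\fh$ by \eqref{alg}, and $\fk\subseteq\fh$.

Conversely, let $X\in\Gamma_c(D)$. Since $\omega_\chi(hX)=0$, Cartan's formula gives $\mathcal L_{hX}\omega_\chi=\Omega_\chi(hX,\cdot)$. So, for $q\in\scrO_p$ and $u\in T_qP$,
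\[\frac{d}{dt}\,\omega_\chi\big((e^{t\,hX})_*u\big)=\Omega_\chi\big(hX,(e^{t\,hX})_*u\big)\in\fk.\]
Integrating and composing flows, we get $\omega_\chi(\phi_*u)\equiv\omega_\chi(u)$ modulo $\fk$ for all $\phi\in\scrG$. Taking $u=hX|_{\phi^{-1}(p)}$ shows that $\omega_\chi$ maps each generator $(\phi_*hX)|_p$ of $\calE_p$ into $\fk$. Hence $\fh\subseteq\fk$ by \eqref{alg}.
\end{proof}

\begin{remark}
Lemma~\ref{lem:leaf} does not use equiregularity. The proofs of Proposition~\ref{prop:hol}(b) and Theorem~\ref{th:AS} apply to any $\widetilde\omega\in[\omega]_D$ with $\ker\widetilde\omega\subseteq\calE$ in place of $\omega_\chi$. Such a connection exists for every bracket-generating $D$: extend $h|_D$ to a right inverse of the surjective bundle map $\calE/G\to TM$. The selector serves to produce one explicitly.
\end{remark}

\subsection{Derivatives of the curvature}\label{sec:Oz}
Let $\scrA$ be the real span of the equivariant functions
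\[hX_1\cdots hX_k\,\Omega_\chi(Y_1,Y_2),\qquad k\ge0,\quad X_j\in\Gamma(D),\quad Y_1,Y_2\in\Gamma(TM),\]
and put $\fa(q)=\{f(q) \,:\, f\in\scrA\}\subseteq\fg$.

\begin{theorem}[Horizontal Ozeki theorem]\label{th:Oz}
In the setting of Theorem~\ref{th:AS}, $\fa(p)$ is a subalgebra of $\fh$. Moreover:
\begin{enumerate}[\rm (a)]
\item the spaces $\fa(q)$, $q\in\scrO_p$, span $\fh$;
\item if $\dim\fa(q)$ does not depend on $q$, then $\fh=\fa(p)$;
\item if the bundle, $\omega$ and $\chi$ are analytic, then $\fh=\fa(p)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The space $\scrA$ is stable under differentiation by $hX$ for $X\in\Gamma(D)$, hence by all of $\scrL$. By Lemma~\ref{lem:key} and \eqref{curv}, $\sigma(\Omega_\chi(Y_1,Y_2))\in\scrL$. Since $[hX,\sigma(f)]=\sigma(hXf)$, it follows that $\sigma(\scrA)\subseteq\scrL$. For $f,g\in\scrA$, equivariance now gives $[f,g]=-\sigma(f)g\in\scrA$. So $\fa(p)$ is a subalgebra of $\fg$.

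(a) By Theorem~\ref{th:AS}, the values on $\scrO_p$ of the functions $\Omega_\chi(Y_1,Y_2)$ span $\fh$. The fields $hX$ are tangent to $\scrO_p$, so every $f\in\scrA$ maps $\scrO_p$ into $\fh$.

(b) Let $c$ be an integral curve of $hX$, $X\in\Gamma_c(D)$, and let $f_1,\dots,f_n\in\scrA$ give a basis of $\fa(c(t_0))$. They give a basis of $\fa(c(t))$ for $t$ near $t_0$. As $hXf_i\in\scrA$, we have
\[\frac{d}{dt}f_i(c(t))=\sum_j\lambda_{ij}(t)f_j(c(t))\]
with smooth real $\lambda_{ij}$. Modulo $\fa(c(t_0))$, this is a linear system with zero initial value. Hence $\fa(c(t))$ is locally constant in $t$. Thus $\fa$ is constant on $\scrG p=\scrO_p$, and (a) applies.

(c) The map $S$ preserves analyticity, so $\omega_\chi$ is analytic. Since $h_\chi Z\in\scrL$ for all $Z\in\Gamma(TM)$, we may replace the $hX_j$ in the definition of $\scrA$ by arbitrary lifts $h_\chi Z_j$. By the Leibniz rule, over a convex analytic chart of $M$ the spaces $\fa(q)$ are then spanned by the values of the analytic functions
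\[f=(h_\chi\partial_{i_1})\cdots(h_\chi\partial_{i_k})\,\Omega_\chi(\partial_j,\partial_l).\]
Let $c$ be an $\omega_\chi$-horizontal lift of an affinely parametrized segment in the chart. Each $f\circ c$ is analytic, and all its Taylor coefficients at any $t_0$ lie in $\fa(c(t_0))$. So $\fa(c(t))\subseteq\fa(c(t_0))$ for all $t,t_0$, and $\fa$ is constant along $c$. As $\fa(q\cdot a)=\Ad(a^{-1})\fa(q)$, the dimension of $\fa$ is constant over the chart, hence on $P$. Now apply (b).
\end{proof}

\subsection{Comparison with previous results}\label{sec:comp}
Proposition~\ref{prop:hol} and Theorems~\ref{th:AS} and~\ref{th:Oz} correspond to Proposition~2.11 and Theorems~2.13 and~2.14 of \cite{CGJK19}; in Theorem~2.13 the linear span is left implicit. To compare the formulas, put $L^\omega\beta=d\beta+[\omega,\beta]+\frac12[\beta,\beta]$, so that $\omega+\beta$ has curvature $\Omega+L^\omega\beta$. Then $\Omega_{k+1}=(\id+L^{\omega_k}\iota_\chi)\Omega_k$, and
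\begin{equation}\label{closed}
\Omega_\chi=(\id+L^{\omega_{r-1}}\iota_\chi)\circ\dots\circ(\id+L^{\omega_1}\iota_\chi)\,\Omega.
\end{equation}
In \cite{CGJK19} every factor contains $L^\omega$, and the result is identified with the curvature of the adapted connection by binomial expansions that treat $L^\omega$ as linear. If $r\le2$ or $\fg$ is abelian, \eqref{closed} is exactly that formula. Section~\ref{sec:ex} shows that otherwise the connection has to be updated in each factor.

Several of our ingredients come from earlier work. Extending a partial connection step by step along the flag goes back to Wagner, see \cite{DrGa03}. The map $S$ is a nonlinear counterpart of the operator $\id+\iota_\chi d$ on scalar forms in \cite[Lemma~2.7]{CGJK19}, and a related linear iteration appears in \cite{GrSl25}. For a connection that already satisfies $\iota_\chi\Omega=0$, identity \eqref{key} occurs in the proof of \cite[Proposition~2.11]{CGJK19}. Lemma~\ref{lem:leaf} is an easy case of the orbit theorem \cite{Sus73}, and the maps $\Phi_p$ are those of its usual proof. The link between that theorem and the classical Ambrose--Singer theorem is the subject of \cite[Appendix~C]{Mon02}. The horizontal holonomy group of an affine connection receives its Lie structure from a fiber of an orbit in \cite{HMCK15}.

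The simplification comes from reading \eqref{key} as a recursion valid for every connection. The single induction of Lemma~\ref{lem:key} then replaces the following parts of \cite{CGJK19}: the solution of the differential system in Lemma~2.7(c) and Corollary~2.10, the computation of the modified curvature, and the two further inductions along the flag in the proofs of Proposition~2.11 and Theorem~2.14. In addition, the original proof takes as given the general orbit theorem, the Lie group structure of ordinary holonomy groups, and the theorems of Ambrose--Singer and Ozeki. None of these is assumed here, and the last three are recovered as the case $D=TM$.

\section{An example on the Engel group}\label{sec:ex}
On $M=\mathbb R^4$ consider the frame
\[X_1=\partial_1,\qquad X_2=\partial_2+x_1\partial_3+\tfrac12x_1^2\partial_4,\qquad X_3=\partial_3+x_1\partial_4,\qquad X_4=\partial_4.\]
Its nonzero brackets are $[X_1,X_2]=X_3$ and $[X_1,X_3]=X_4$. Let $\theta^1,\dots,\theta^4$ be the dual coframe and write $\theta^{ij}=\theta^i\wedge\theta^j$, so that $\theta^1=dx_1$, $d\theta^3=-\theta^{12}$ and $d\theta^4=-\theta^{13}$. The subbundle $D=\spn\{X_1,X_2\}$ is bracket-generating and equiregular of step $3$, with selector
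\[\chi=\theta^3\otimes(X_1\wedge X_2)+\theta^4\otimes(X_1\wedge X_3).\]

Let $P=M\times G$, where $\fg$ contains elements $A,B$ with $[A,B]\ne0$. We represent forms on $P$ by their pullbacks under the unit section. Take
\[\omega=(A+x_1B)\,\theta^3.\]
It vanishes on $D$, so its horizontal holonomy is trivial. The iteration gives
\begin{align*}
\omega_1&=(A+x_1B)\,\theta^3, & \Omega_1&=B\,\theta^{13}-(A+x_1B)\,\theta^{12},\\
\omega_2&=B\,\theta^4, & \Omega_2&=-B\,\theta^{13},\\
\omega_3&=0, & \Omega_3&=0.
\end{align*}
Thus $\Omega_\chi=0$, in agreement with Theorem~\ref{th:AS}. Keeping $L^\omega$ in both factors of \eqref{closed} gives instead
\[(\id+L^\omega\iota_\chi)^2\Omega=\Omega_2+L^\omega(-B\,\theta^4)=-[A,B]\,\theta^{34}\neq0.\]
Reading the square as its binomial expansion does not help, since
\[\Omega+2L^\omega\iota_\chi\Omega+(L^\omega\iota_\chi)^2\Omega=-4[A,B]\,\theta^{34}.\]
Neither of these two forms takes its values in the horizontal holonomy algebra, which is zero.

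\end{document}
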